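\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\title{Long-range multi-particle diffusion-limited aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{conj*}{Conjecture}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\maketitle

\begin{abstract}
Multi-particle diffusion-limited aggregation on $\Z^d$, $d\ge2$, is
conjectured to grow linearly at every positive density $\mu$. We prove that
growth is at least linear at every density when the particles perform a
symmetric walk of finite variance with a power tail of index $\alpha<d+2$.
We also find the growth exponent throughout this range, in every dimension.
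For $d=1$ the threshold $d+2$ is sharp, and below it the speed is
$\mu^{2/(3-\alpha)+o(1)}$, as predicted by a scaling law of Uwaha and Saito.
The case of simple random walk remains open.
\end{abstract}

\section{Introduction}

Scatter particles over $\Z^d$ with density $\mu$, declare the origin to be
an aggregate, and let all the particles walk at once. When one of them tries
to step onto the aggregate, it stops where it is and its site joins the
aggregate. This is multi-particle diffusion-limited aggregation, or MDLA.
It goes back to Rosenstock and Marquardt \cite{RM80} and Voss \cite{V84},
and the DLA of Witten and Sander is formally its limit as $\mu\to0$. The
aggregate uses up the particles around it. If it has to wait for new ones to
diffuse in, its radius grows like $\sqrt t$. If it outruns the depleted
region, it can grow linearly.

For simple random walk on $\Z$ both behaviours occur. Kesten and
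Sidoravicius \cite{KS08} proved growth of order $\sqrt t$ for $\mu<1$, Sly
\cite{Sly} proved linear growth for $\mu>1$, and Elboim, Nam and Sly
\cite{ENS} found the order $t^{2/3}$ at $\mu=1$. For $d\ge2$, linear growth
at high enough density was proved by Sidoravicius and Stauffer \cite{SS19}
for particles with exclusion, and in \cite{Sly} for independent particles.
See \cite{PWZ} for a recent percolative variant. The main open question is
whether a slow phase exists at all when $d\ge2$. A conjecture attributed to
Eldan (see \cite{Sly}) says that it does not. In the physics literature,
Uwaha and Saito \cite{US89} predicted more precisely that the speed is of
order $\mu^{1/(d-D)}$, where $D$ is the fractal dimension of DLA. All the
proofs of linear growth cited above require $\mu$ to exceed a positive
threshold.

Here we settle the question for a class of walks which have finite variance,
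and hence scale to Brownian motion, but which occasionally jump far. Call a
walk on $\Z^d$ an \emph{$\alpha$-walk} if its step distribution $p$ is
symmetric, $p(0)=0$, and
\[
c|x|^{-d-\alpha}\le p(x)\le C|x|^{-d-\alpha}\qquad(x\ne0).
\]
We always assume $\alpha>2$. Such a $p$ can be as close as we like to the
step distribution of simple random walk. The aggregate at time $t$ is
denoted by $A_t$, and $R_t=\max_{x\in A_t}|x|$. The set $A_t$ need not be
connected. Full definitions are in Section~\ref{sec:prelim}.

\begin{mainthm}\label{T:all}
Consider MDLA on $\Z^d$, $d\ge1$, driven by an $\alpha$-walk with $\alpha>2$.
\begin{itemize}
\item If $d+1<\alpha<d+2$, then for every $\mu>0$ there are $c,C>0$ such
that almost surely $ct\le R_t\le Ct$ and $ct^d\le|A_t|\le Ct^d$ for all
large $t$.
\item If $d<\alpha\le d+1$, then for every $\mu>0$, almost surely
$R_t=t^{\beta+o(1)}$ and $|A_t|=t^{d\beta+o(1)}$, where
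$\beta=\frac1{\alpha-d}$.
\item If $\alpha\le d$, then for every $\mu>0$, almost surely $|A_t|$ grows
faster than any power of $t$.
\item If $d=1$ and $2<\alpha<3$, then the lower and upper limits of
$\E R_t/t$ as $t\to\infty$ are both $\mu^{2/(3-\alpha)+o(1)}$ as $\mu\to0$.
\item If $d=1$, $\alpha>3$ and $\mu$ is small enough, then
$c\mu\sqrt t\le\E R_t\le C\mu\sqrt t$ for all large $t$.
\end{itemize}
\end{mainthm}

Thus there is no slow phase below $d+2$ moments, and on the line this
threshold cannot be raised. The volume bound shows that the growth is not
due to a few outlying points. The theorem does not cover $\alpha=d+2$, nor
$\alpha>d+2$ when $d\ge2$. In particular it does not decide the conjecture
for simple random walk.

The idea comes from the work of Amir, Angel, Benjamini and Kozma
\cite{AABK16} on one-particle DLA on $\Z$. Their gluing formula writes the
probability of attaching a site as the probability of the last jump times
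the occupation density at its starting point. That density is small near the
aggregate, so long jumps are over-represented among last jumps. They can
therefore govern the growth even when they are invisible in the scaling
limit of the walk.

Let us explain heuristically why this leads to $d+2$. In time $r^2$ a seed
depletes a region of radius $r$ and collects about $r^d$ sites. Each of
these sites catches particles directly from beyond the depleted region, at a
rate of about $\mu r^{-\alpha}$. So about $r^{d+2-\alpha}$ new seeds are
planted among undisturbed particles, up to a factor depending on $\mu$. If
$\alpha<d+2$ this number is large at some finite scale $r=r(\mu)$, however
small $\mu$ is. Repeating the step gives a speed of about $1/r$. The
transitions at $d+1$ and $d$ are those of long-range first-passage
percolation \cite{CD16}, which is the same growth without depletion.

Two things must be overcome to make this a proof. First, MDLA is not
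monotone: the rest of the aggregate may starve a seed. We use an estimate
which holds for all candidate aggregates at once, and in which a particle
intercepted on its way still counts as growth. Second, steps sometimes fail,
and a failure leaves a wider depleted region behind. We measure this width
by a single number, computed from the history of the front, and choose the
scale of the next step accordingly.

On the line we get a matching upper bound on the speed from a second idea of
\cite{AABK16}: each long jump carries the front away from the existing sites
and so makes further long jumps less likely. By \cite{AABK16}, one-particle
DLA has dimension $D=(\alpha-1)/2$ for $2<\alpha<3$. Our exponent
$2/(3-\alpha)$ equals $1/(1-D)$, which confirms the law of Uwaha and Saito
for this family.

\paragraph{Roadmap}
Section~\ref{sec:prelim} contains the gluing formula for MDLA.
Section~\ref{sec:fill} shows that a seed collects nearly $r^d$ sites in time
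of order $r^2$. Linear growth is proved in Section~\ref{sec:linear} and
superlinear growth in Section~\ref{sec:super}. Section~\ref{sec:line} proves
the last two clauses of Theorem~\ref{T:all}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We write $|x|$ for the Euclidean norm and $B(x,r)$ for the set of lattice
points within distance $r$ of $x\in\mathbb R^d$. Let
$p(x,A)=\sum_{a\in A}p(a-x)$. Constants $c,C$ may change from line to line.
They may depend on $d$, on $p$ and on a small parameter $\eps$, but not on
$\mu$ unless we say so. Put
\[
\lambda=\tfrac12\min(\mu,1).
\]
Let $X$ be the continuous-time walk with jump rate $1$ and steps $p$, let
$\P_x$ be its law when started from $x$, and let $p_t(x)=\P_0(X_t=x)$.
Doob's inequality gives
\begin{equation}\label{eq:doob}
\P_0\Big(\sup_{s\le t}|X_s|\ge r\Big)\le Ct/r^2 .
\end{equation}
The local limit theorem (\cite[P7.9]{S76}, in its continuous-time form)
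gives, for each fixed $K$,
\begin{equation}\label{eq:llt}
\sup_xp_t(x)\le Ct^{-d/2}\quad(t>0),\qquad
p_t(x)\ge c_Kt^{-d/2}\quad(t\ge1,\ |x|\le K\sqrt t).
\end{equation}

\subsection{Gluing rates}

We use the independent-particle model of \cite{KS08,Sly}. Let $\Pi$ be a
Poisson process of right-continuous paths with intensity
$\nu=\mu\sum_x\P_x$, and let $A_0=\{0\}$. A particle $\omega\in\Pi$ is
\emph{live} at time $t$ if $\omega(s)\notin A_s$ for all $s\le t$. If a
particle which is live just before time $t$ jumps at time $t$ from $x$ into
$A_{t-}$, we set $A_t=A_{t-}\cup\{x\}$. This particle, and any other live
particle at $x$, is then said to be \emph{frozen at $x$}. Particles started
at $0$ are frozen there at time $0$. The paths in $\Pi$ continue after
freezing, with no further effect on the aggregate.

Let $\F_t=\sigma(A_s:s\le t)$. With $X$ independent of the aggregate, define
the $\F_t$-measurable function
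\[
u_t(x)=\P_x\big(X_s\notin A_{t-s}\text{ for all }0\le s\le t\big).
\]
It takes the place of the hitting probabilities in the gluing formula of
\cite{AABK16}. For simple random walk, the next lemma is the starting point
of \cite{Sly}.

\begin{lemma}\label{L:glue}
Let $\tau$ be a bounded $(\F_t)$-stopping time. Given $\F_\tau$, the live
particles form a Poisson process of intensity $\mu u_\tau$, and their paths
continue as independent walks. With respect to $(\F_t)$, a site
$x\notin A_t$ is added at rate
\begin{equation}\label{eq:glue}
\mu\,u_t(x)\,p(x,A_t).
\end{equation}
Moreover $\E|A_t|$ and $\E R_t$ are finite.
\end{lemma}

\begin{proof}
Suppose first that $\tau$ is at most the time of the $n$th addition. Let
$H=H(\Pi)$ be the set of all paths $\omega$ with $\omega(s)\in A_s$ for some
$s\le\tau$. Then $\nu(H)<\infty$. Adding or deleting paths outside $H$
changes neither $\tau$ nor the history up to $\tau$. Hence, for a finite
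$\eta\subset\Pi$, we have $\Pi\cap H=\eta$ exactly when
$\eta\subset H(\eta)$ and no other path of $\Pi$ lies in $H(\eta)$. The
multivariate Mecke formula \cite[Theorem 4.4]{LP17} now gives, for $f,g\ge0$,
\[
\E\, f(\Pi\cap H)g(\Pi\setminus H)=\sum_{k\ge0}\frac1{k!}\int
f(\eta)\mathbf 1_{\{\eta\subset H(\eta)\}}e^{-\nu(H(\eta))}\,
\E g\big(\Pi\setminus H(\eta)\big)\,\nu^{k}(d\eta).
\]
So given $\Pi\cap H$, the live paths are Poisson with intensity $\nu$
restricted to $H^c$, and this set is determined by $\F_\tau$. Reversing time
shows that their intensity at $x$ at time $\tau$ is $\mu u_\tau(x)$.
Membership in $H$ depends only on a path up to time $\tau$, so the
continuations are independent walks.

Each live particle at $x$ jumps into the aggregate at rate $p(x,A_t)$.
Taking the conditional expectation given $\F_t$ yields \eqref{eq:glue}. The
total rate is at most $\mu|A_t|$, so there is no explosion and we may let
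$n\to\infty$. The bound $u_t\le1$ also gives $\E|A_t|\le e^{\mu t}$ and
$\E R_t\le\mu\sum_x|x|p(x)\int_0^t\E|A_s|\,ds$.
\end{proof}

We also need conservation of mass. Let $Z_t$ be the number of particles
frozen by time $t$, and let $Q_t=\sum_x(1-u_t(x))$ be the total depletion.

\begin{lemma}\label{L:mass}
We have $\E Z_t=\mu\E Q_t$ and
$\frac\mu{1+\mu}\E Q_t\le\E|A_t|\le1+\mu\E Q_t$. Almost surely
$\liminf|A_t|/Q_t\ge\frac\mu{1+\mu}$.
\end{lemma}

\begin{proof}
On average $\mu$ paths are at $x$ at time $t$, and $\mu\E u_t(x)$ of them
are live. This gives the first identity. The upper bound on $\E|A_t|$
follows from $|A_t|\le1+Z_t$.

Let $\Lambda_t$ be the integral over $[0,t]$ of the sum of the rates
\eqref{eq:glue}. The number $\mu Q_t$ is the $\nu$-measure of the paths that
meet the aggregate by time $t$. It starts at $\mu$, grows like $\Lambda_t$
between additions, and jumps by at most $\mu$ at each addition. Therefore
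\[
\mu Q_t\le\mu|A_t|+\Lambda_t .
\]
The counting process $|A_t|-1$ is a unit Poisson process run on the clock
$\Lambda_t$. In particular $\E\Lambda_t\le\E|A_t|$, which gives the lower
bound on $\E|A_t|$. Since $0\in A_s$ for all $s$, the depletion $Q_t$ is at
least the expected range of $X$ up to time $t$, which tends to infinity.
Hence almost surely $\Lambda_t\to\infty$ and $|A_t|/\Lambda_t\to1$. The last
claim follows.
\end{proof}

\section{Growth on the diffusive scale}\label{sec:fill}

In this section we show that a site of the aggregate with a supply of
particles at distance about $r$ soon has nearly $r^d$ sites around it.
Nothing is assumed about the rest of the aggregate, and long jumps play no
role.

\begin{thm}\label{T:fill}
For $\eps\in(0,1)$ there are $J,K,r_1$, not depending on $\mu$, with the
following property. Let $\tau$ be a bounded stopping time. Let $r\ge r_1$,
$y\in\Z^d$ and a ball $B\subset B(y,5r)$ of radius $r$ be
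$\F_\tau$-measurable. If $u_\tau\ge\frac12$ on $B$, then
\[
\P\Big(y\in A_{\tau+r^2},\ |A_{\tau+Jr^2}\cap B(y,Kr)|<(\lambda r^{1-\eps})^d
\ \Big|\ \F_\tau\Big)\le\exp(-r^{\eps/3}).
\]
\end{thm}

Take $J=\lceil3d/\eps\rceil+2$. We first estimate the chance that one walker
finds a given set.

\begin{lemma}\label{L:hit}
There are constants $5=K_1<\dots<K_J$ such that the following holds for
$r\ge1$ and $1\le j<J$. If $w\in B(y,5r)$ and
$\emptyset\ne S\subset B(y,K_jr)$, then with probability at least
$c|S|^{1-1/d}r^{1-d}$ the walk from $w$ visits $S$ during
$[jr^2,(j+1)r^2]$, before its first exit from $B(y,K_{j+1}r)$.
\end{lemma}

\begin{proof}
Suppose $K_j$ has been chosen. Let $x\in S$ and $s\in[jr^2,(j+1)r^2]$. By
\eqref{eq:llt}, $\P_w(X_s=x)\ge c_jr^{-d}$. By \eqref{eq:doob},
\eqref{eq:llt} and the Markov property at $s/2$, the paths that exit
$B(y,K_{j+1}r)$ before time $s/2$ contribute at most
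$C(K_{j+1}-K_j)^{-2}r^{-d}$ to this probability. By time reversal the same
is true of the paths that are outside this ball at some time in $[s/2,s]$.
Choose $K_{j+1}$ so that the two contributions total at most
$\frac12c_jr^{-d}$.

The expected time spent in $S$ during $[jr^2,(j+1)r^2]$ and before the exit
is then at least $c|S|r^{2-d}$. Given that there is such a visit, the strong
Markov property bounds this expected time by
\[
\int_0^{r^2}\min(1,C|S|s^{-d/2})\,ds\le C\int_0^{r^2}|S|^{1/d}s^{-1/2}\,ds
\le C|S|^{1/d}r .
\]
Dividing the two estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:fill}]
Condition on $\F_\tau$, measure time from $\tau$, and put
$k=(\lambda r^{1-\eps})^d$ and $K=K_J$. By Lemma~\ref{L:glue} and thinning,
we may mark some of the live particles so that the marked ones form a
Poisson process of intensity $\lambda$ on $B$. We claim that, except with
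probability $\exp(-r^{\eps/3})$, their paths have two properties.
\begin{enumerate}
\item[(i)] No site is visited by more than $r^{\eps/2}$ marked paths during
any one interval $[i,i+1]$, where $i$ is an integer and $0\le i\le Jr^2$.
\item[(ii)] For every $j<J$ and every $S\subset B(y,K_jr)$ with
$1\le|S|\le k$, at least $c|S|r^\eps$ marked paths visit $S$ in the manner
of Lemma~\ref{L:hit}.
\end{enumerate}

For (i), the number of marked paths visiting $x$ during $[i,i+1]$ is
Poisson. Counting the paths present at time $i$ and the jumps into $x$ shows
that its mean $m_x$ satisfies $m_x\le2$ and $\sum_xm_x\le2|B|$. Such a
variable is at least $n$ with probability at most $m_x^n/n!$. So (i) fails
with probability at most $Cr^{d+2}2^n/n!$, where $n=\lceil r^{\eps/2}\rceil$.

For (ii), fix $j$ and $S$. The number in question is Poisson with mean at
least
\[
c\lambda r^d|S|^{1-1/d}r^{1-d}=c|S|\frac{\lambda r}{|S|^{1/d}}\ge c|S|r^\eps .
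\]
It is below half its mean with probability at most $\exp(-c|S|r^\eps)$.
There are at most $(Cr)^{dn}$ sets $S$ of size $n$. Hence (ii) fails with
probability at most $\exp(-cr^\eps)$ for large $r$, and the claim follows.

Now assume (i), (ii) and $y\in A_{r^2}$. Let $S_j=A_{jr^2}\cap B(y,K_jr)$.
These sets increase with $j$, and $y\in S_1$. Suppose $|S_j|\le k$. Each
path counted in (ii) for $S=S_j$ meets the aggregate, so its particle is
frozen by time $(j+1)r^2$. It may have frozen well before reaching $S_j$,
but in any case it froze at a site of $B(y,K_{j+1}r)$. That site belongs to
$S_{j+1}$. All the particles frozen at one site freeze at the same moment,
so (i) gives
\[
|S_{j+1}|\ge c|S_j|r^{\eps/2}\ge r^{\eps/3}|S_j| .
\]
Since $k\le r^d<r^{(J-1)\eps/3}$, we conclude that $|S_J|>k$.
\end{proof}

\section{Walks with fewer than $d+2$ moments}\label{sec:linear}

This section proves the first clause of Theorem~\ref{T:all}. Most of the
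work is in the lower bound.

\subsection{Lower bound}

\begin{thm}\label{T:lower}
Let $2<\alpha<d+2$ and $\mu>0$. There are $v,c,C>0$, depending on $\mu$,
such that almost surely, for all large $t$,
\[
\max_{z\in B(0,vt)}\dist(z,A_t)\le(\log t)^C\qquad\text{and}\qquad
|A_t|\ge ct^d .
\]
One may take $v=\mu^{(d+1)/(d+2-\alpha)+o(1)}$ as $\mu\to0$.
\end{thm}

Fix $\eps\in(0,1)$ so small that
\[
\kappa:=d+2-\alpha-(d+\alpha+1)\eps>0,
\]
and put $\gamma=\frac12+\frac\eps8$. Fix a target $z\in\Z^d$ and let
$\rho_t=\dist(z,A_t)$. Define the \emph{lag} by
\[
\ell_t=\sup_{0\le s\le t}\big[s^\gamma-(\rho_{t-s}-\rho_t)\big].
\]
It is small when the aggregate has been approaching $z$ faster than
diffusively on all time scales. We have $\ell_0=0$ and $\ell_t\ge0$. Since
$s^\gamma$ is subadditive and $\rho$ is non-increasing,
\begin{equation}\label{eq:lag}
\ell_{t+h}\le\ell_t+h^\gamma .
\end{equation}
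The lag bounds the width of the depleted region.

\begin{lemma}\label{L:fresh}
There is a constant $b$ such that $u_t(x)\ge\frac12$ whenever
$|x-z|\le\rho_t-\ell_t-b$.
\end{lemma}

\begin{proof}
By \eqref{eq:doob}, the probability that $|X_s-X_0|\ge b+s^\gamma$ for some
$s\ge0$ is at most $Cb^{-2}+C\sum_{n\ge0}2^n(b+2^{n\gamma})^{-2}$. As
$\gamma>\frac12$, this is below $\frac12$ for large $b$. Outside this event
the walk from $x$ satisfies
$|X_s-z|<\rho_t-\ell_t+s^\gamma\le\rho_{t-s}$ for all $s\le t$, so it avoids
$A_{t-s}$.
\end{proof}

To a scale $r$ we attach a distance and a time,
\[
L=r^{1+\eps},\qquad T=(J+1)r^2,
\]
with $J$ from Theorem~\ref{T:fill}. Note that $r+T^\gamma=o(L)$ as
$r\to\infty$. Let
\[
r_*=C_*\lambda^{-(d+1)/\kappa},
\]
where $C_*$ is a sufficiently large constant. The next lemma is where the
long jumps are used.

\begin{lemma}\label{L:step}
Let $\tau$ be a bounded stopping time and let $r\ge r_*$ be
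$\F_\tau$-measurable. On the event $\{\ell_\tau\le r,\ \rho_\tau\ge10L\}$,
\[
\P(\rho_{\tau+T}>\rho_\tau-L\mid\F_\tau)\le\exp(-r^{\eps/4}).
\]
\end{lemma}

\begin{proof}
Let $y$ be a point of $A_\tau$ nearest to $z$, and let $e$ be the unit
vector pointing from $y$ to $z$. Put
\[
B=B(y+4re,r),\qquad B'=B(y+4Le,L).
\]
Points of $B$ are within $\rho_\tau-3r$ of $z$, so $u_\tau\ge\frac12$ on $B$
by Lemma~\ref{L:fresh}. By Theorem~\ref{T:fill}, except with probability
$\exp(-r^{\eps/3})$, the aggregate at time $\tau+Jr^2$ has at least
$(\lambda r^{1-\eps})^d$ sites in $B(y,Kr)$. Assume that it does. These
sites are within $6L$ of every point of $B'$.

Consider a time $t\in[\tau+Jr^2,\tau+T]$ at which $\rho_t>\rho_\tau-L$ still
holds. By \eqref{eq:lag},
\[
\rho_t-\ell_t-b\ge\rho_\tau-L-r-T^\gamma-b\ge\rho_\tau-3L .
\]
Points of $B'$ are within $\rho_\tau-3L$ of $z$, so $u_t\ge\frac12$ on $B'$.
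By the gluing formula \eqref{eq:glue}, sites of $B'$ are added at total rate
at least
\[
c\lambda\cdot L^d\cdot(\lambda r^{1-\eps})^d\cdot L^{-d-\alpha}
=c\lambda^{d+1}r^{\kappa+\eps-2}\ge cr^{\eps-2}.
\]
Any such addition brings $\rho$ below $\rho_\tau-L$. The time interval has
length $r^2$, so the probability in the lemma is at most
$\exp(-r^{\eps/3})+\exp(-cr^\eps)$.
\end{proof}

We now apply this lemma repeatedly. Start with $\tau_0=0$ and $r_0=r_*$.
Given $\tau_i$ and $r_i$, let $L,T$ correspond to $r=r_i$ and put
$\sigma=L/(2T)$. If $\rho_{\tau_i}<10L$, stop. Otherwise make a step, as
follows.
\begin{itemize}
\item The step \emph{succeeds} if some $t\in[\tau_i,\tau_i+T]$ satisfies
\begin{equation}\label{eq:success}
\rho_{\tau_i}-\rho_t\ge L/2+\sigma(t-\tau_i).
\end{equation}
Then $\tau_{i+1}$ is the first such $t$, and $r_{i+1}=\max(r_*,r_i/2)$.
\item Otherwise the step \emph{fails}. Then $\tau_{i+1}=\tau_i+T$ and
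$r_{i+1}=r_i^2$.
\end{itemize}
Each $\tau_i$ is a bounded stopping time.

\begin{lemma}\label{L:invariant}
At every stage $\ell_{\tau_i}\le r_i$. Given $\F_{\tau_i}$, step $i$ fails
with probability at most $\exp(-r_i^{\eps/4})$.
\end{lemma}

\begin{proof}
We prove the first claim by induction. After a failure, \eqref{eq:lag} gives
$\ell_{\tau_{i+1}}\le r_i+T^\gamma\le r_i^2$. After a success, write
$t=\tau_{i+1}$ and $h=t-\tau_i$. For $s\le h$, the minimality of $t$ in
\eqref{eq:success} gives $\rho_{t-s}-\rho_t\ge\sigma s$. Therefore
\[
s^\gamma-(\rho_{t-s}-\rho_t)\le s^\gamma-\sigma s
\le\sigma^{-\gamma/(1-\gamma)}\le Cr_i^{(1-\eps)\gamma/(1-\gamma)}\le r_i/2,
\]
because $(1-\eps)\gamma<1-\gamma$ and $C_*$ is large. For $s>h$, splitting
at $\tau_i$ gives
\[
s^\gamma-(\rho_{t-s}-\rho_t)\le h^\gamma+\ell_{\tau_i}-(\rho_{\tau_i}-\rho_t)
\le T^\gamma+r_i-L/2\le0 .
\]
This completes the induction. If $\rho_{\tau_i+T}\le\rho_{\tau_i}-L$ then
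\eqref{eq:success} holds at time $\tau_i+T$, so the second claim follows
from Lemma~\ref{L:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
Let $|z|\ge r_*$ and $n=\lfloor2|z|/r_*\rfloor+1$. A success reduces $\rho$
by at least $L/2\ge r_*$, so there are fewer than $n/2$ successes in all.
Each step fails with conditional probability at most $\frac14$. Hence, except
with probability $e^{-cn}$, the procedure stops after at most $n$ steps.

Let $Y_i=r_i^4$ if step $i$ is made and fails, and $Y_i=0$ otherwise. By
Lemma~\ref{L:invariant}, the conditional probability that $Y_i>w$, given the
earlier steps, is at most $\exp(-w^{\eps/16})$ for all $w\ge0$. So the $Y_i$
are dominated by i.i.d.\ variables with this tail. These have all moments,
so with probability $1-O(n^{-d-1})$,
\[
\sum_{i<n}Y_i\le Cn\qquad\text{and}\qquad\max_{i<n}Y_i\le(\log n)^C .
\]
By construction $r_{i+1}^2\le r_*^2+r_i^2/4+Y_i$. Summing over the steps
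made, we see that the procedure stops by time
\[
(J+1)\sum_ir_i^2\le C\Big(nr_*^2+\sum_{i<n}Y_i\Big)\le C_1r_*|z| ,
\]
for some constant $C_1\ge1$. When it stops, $\rho<10r_i^{1+\eps}$ and
$r_i\le\max(r_*,\max_jY_j^{1/2})$. The exceptional probabilities are
summable over $z\in\Z^d$. By Borel--Cantelli, almost surely
\[
\dist(z,A_{C_1r_*|z|})\le(\log|z|)^C\qquad\text{for all but finitely many }z.
\]
This proves the first claim with
$v=1/(C_1r_*)=c\lambda^{(d+1)/\kappa}$. Since $\eps$ can be arbitrarily
small, it also proves the claim about $\mu\to0$.

For the volume, fix $\mu$ and let $h=(\log t)^C$. For large $t$, every site
of $B(0,vt/2)$ is within $h$ of $A_{t/2}$. By \eqref{eq:llt}, a walk from
such a site is in $A_{t/2}$ at time $h^2$ with probability at least
$ch^{-d}$. A walk from $x\in B(0,vt/4)$ leaves $B(0,vt/2)$ before time $t/2$
with probability $O(1/t)$. Since $A_{t-s}\supset A_{t/2}$ for $s\le t/2$,
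\[
u_t(x)\le O(1/t)+(1-ch^{-d})^{\lfloor t/(2h^2)\rfloor}\le\tfrac12 .
\]
Thus $Q_t\ge\frac12|B(0,vt/4)|$, and Lemma~\ref{L:mass} completes the proof.
\end{proof}

\subsection{Upper bound}\label{sec:upper}

\begin{thm}\label{T:upper}
If $\alpha>d+1$, then for every $\mu$ there is $C=C(\mu)$ such that almost
surely $R_t\le Ct$ for all large $t$.
\end{thm}

Here we ignore depletion. Give each ordered pair $(a,x)$ an independent
exponential passage time $e_{a,x}$ of rate $\mu p(x-a)$. The rate
\eqref{eq:glue} is at most $\mu\sum_{a\in A_t}p(x-a)$. By the usual thinning
coupling, we may therefore assume that every site of $A_t$ can be reached
from $0$ by a chain of total passage time at most $t$.

The growth of this first-passage model was determined by Chatterjee and Dey
\cite{CD16}. We include a short proof of the almost sure bounds that we
need. It uses greedy lattice animals, as Gou\'er\'e and Marchand \cite{GM08}
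did for a continuum growth model.

Let $(w_a)_{a\in\Z^d}$ be i.i.d.\ and non-negative, and let $G_n$ be the
largest total weight of a connected set of $n$ sites containing $0$. Martin
\cite{M02} proved that if $I:=\int_0^\infty\P(w_0>s)^{1/d}\,ds<\infty$, then
\begin{equation}\label{eq:martin}
\E G_n\le C_dIn\quad\text{for all }n,\qquad
\limsup_{n\to\infty}G_n/n\le C_dI\quad\text{a.s.},
\end{equation}
where $C_d$ depends only on $d$. For $d=1$ this follows from the law of
large numbers.

\begin{proof}[Proof of Theorem~\ref{T:upper}]
For $V>0$ and $N\in[1,\infty]$, set
\[
w_a=\sup_x\big(\min(\|x-a\|_1,N)-Ve_{a,x}\big)_+ .
\]
These variables are i.i.d.\ and at most $N$, and
\begin{equation}\label{eq:wtail}
\P(w_0>s)\le\sum_{\|x\|_1>s}\mu p(x)\frac{\|x\|_1}V
\le\frac{C\mu}V(1+s)^{1-\alpha}.
\end{equation}
Suppose $R_t\ge n$, where $n\le N$ is a positive integer. Take a
self-avoiding chain $0=a_0,a_1,\dots$ of passage time at most $t$ to a
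farthest site. Let $k$ be the first index with
$\sum_{i<k}\|a_{i+1}-a_i\|_1\ge n$. Then $a_0,\dots,a_{k-1}$ lie in a
connected set of $n$ sites, and $\sum_{i<k}w_{a_i}\ge n-Vt$. Thus
\begin{equation}\label{eq:animal}
R_t\ge n\quad\Longrightarrow\quad G_n\ge n-Vt .
\end{equation}
Take $N=\infty$. Since $\alpha-1>d$, \eqref{eq:wtail} gives
$I\le C(\mu/V)^{1/d}$. For large $V$, \eqref{eq:martin} shows that almost
surely $G_n<n/2$ for all large $n$. By \eqref{eq:animal},
$R_t<\lceil2Vt\rceil$ for all large $t$.
\end{proof}

\section{Walks with at most $d+1$ moments}\label{sec:super}

We now prove the second and third clauses of Theorem~\ref{T:all}. In this
section $\mu$ is fixed and constants may depend on it. Since
$|A_t|\le(2R_t+1)^d$, the following statement suffices.

\begin{thm}\label{T:super}
Let $2<\alpha\le d+1$. Put $\beta=1/(\alpha-d)$ if $\alpha>d$, and
$\beta=\infty$ otherwise. Then almost surely
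\[
\liminf_{t\to\infty}\frac{\log|A_t|}{\log t}\ge d\beta
\qquad\text{and}\qquad
\limsup_{t\to\infty}\frac{\log R_t}{\log t}\le\beta .
\]
\end{thm}

\subsection{Lower bound}

Up to time $t$, depletion is not felt much farther than $\sqrt t$ from the
aggregate. Above that scale, Theorem~\ref{T:fill} lets us run a recursion of
the kind used in long-range first-passage percolation \cite{CD16}.

Fix a small $\eps>0$. Call an event \emph{negligible} if its probability is
at most $\exp(-t^c)$ for large $t$, uniformly in the sites involved. Call an
exponent $\theta$ \emph{attainable} if there is $C\ge1$ such that, for all
$y,z$ with $|y-z|\le t^\theta$, the event
\[
\big\{y\in A_t,\ \dist(z,A_{Ct})>Ct^{1/2+\eps}\big\}
\]
is negligible. The exponent $\frac12+\eps$ is trivially attainable.

\begin{lemma}\label{L:volume}
If $\theta\ge\frac12+\eps$ is attainable, then for suitable $c,C$ the event
\[
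\big\{y\in A_t,\ |A_{Ct}\cap B(y,Ct^\theta)|<ct^{d(\theta-3\eps/2)}\big\}
\]
is negligible.
\end{lemma}

\begin{proof}
Suppose $y\in A_t$. Outside a negligible event, every site of
$B(y,t^\theta)$ is within $Ct^{1/2+\eps}$ of $A_{t_1}$, where $t_1=Ct$. So
$A_{t_1}\cap B(y,Ct^\theta)$ contains at least $ct^{d(\theta-1/2-\eps)}$
sites at mutual distance at least $t^{1/2+\eps}$.

Apply Theorem~\ref{T:fill} at every site of $B(y,Ct^\theta)$, with $\tau=0$,
$r^2=t_1$, and a ball $B$ that misses the origin. Outside a negligible
event, each of the selected sites has $ct^{d(1-\eps)/2}$ sites of $A_{Jt_1}$
within distance $K\sqrt{t_1}$. These neighbourhoods are disjoint for large
$t$, and the lemma follows.
\end{proof}

\begin{lemma}\label{L:boot}
If $\theta\ge\frac12+\eps$ is attainable and $(\alpha-d)\theta<1-2d\eps$,
then the larger exponent
\[
\theta'=\frac{1+2d\theta-2d\eps}{d+\alpha}
\]
is attainable.
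\end{lemma}

\begin{proof}
Let $|y-z|\le t^{\theta'}$ and suppose $y\in A_t$. By Lemma~\ref{L:volume}
we may assume that at time $t_2=Ct$ the aggregate has at least
$ct^{d(\theta-3\eps/2)}$ sites in $B(y,Ct^\theta)$.

Let $s\in[t_2,2t_2]$ be a time at which $A_s$ misses $B(z,t^\theta)$. Since
$\theta>\frac12$, \eqref{eq:doob} gives $u_s\ge\frac12$ on
$B(z,t^\theta/2)$. By \eqref{eq:glue}, sites of this ball are then added at
total rate at least
\[
ct^{d\theta}\cdot t^{d(\theta-3\eps/2)}\cdot t^{-\theta'(d+\alpha)}
=ct^{d\eps/2-1}.
\]
Hence, outside a negligible event, some $y'\in B(z,t^\theta)$ belongs to
$A_{2t_2}$. Now use the attainability of $\theta$ at time $2t_2$, with a
union bound over $y'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:super} (lower bound)]
For small $\eps$, Lemma~\ref{L:boot} applies to $\theta=\frac12+\eps$. The
iterates increase to $(1-2d\eps)/(\alpha-d)$ if $\alpha>d$, and to infinity
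otherwise. For each iterate $\theta$, apply Lemma~\ref{L:volume} with $y=0$
at integer times. Borel--Cantelli and the monotonicity of $|A_t|$ give
$\liminf\log|A_t|/\log t\ge d(\theta-3\eps/2)$. Pass to the limit along the
iterates, and then let $\eps\to0$.
\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of Theorem~\ref{T:super} (upper bound)]
We may assume $\alpha>d$. Use the weights of Section~\ref{sec:upper} with
$N=n=\lceil t^{\beta+\eps}\rceil$ and $V=n/(2t)$. By \eqref{eq:animal},
Markov's inequality, \eqref{eq:martin} and \eqref{eq:wtail},
\[
\P(R_t\ge n)\le\frac{2\E G_n}n
\le C\Big(\frac tn\Big)^{1/d}\int_0^n(1+s)^{(1-\alpha)/d}\,ds
\le C(tn^{d-\alpha})^{1/d}\log n .
\]
This is summable along $t=2^j$. Borel--Cantelli and the monotonicity of
$R_t$ finish the proof.
\end{proof}

\section{Walks on the line}\label{sec:line}

For $d=1$, Theorem~\ref{T:lower} and Fatou's lemma give
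$\liminf\E R_t/t\ge\mu^{2/(3-\alpha)+o(1)}$ when $2<\alpha<3$. The following
theorem therefore completes the proof of Theorem~\ref{T:all}.

\begin{thm}\label{T:line}
Let $d=1$ and let $\mu$ be small enough.
\begin{enumerate}
\item[(i)] If $2<\alpha<3$, then
$\limsup_{t\to\infty}\E R_t/t\le C\mu^{2/(3-\alpha)}$.
\item[(ii)] If $\alpha>3$, then $c\mu\sqrt t\le\E R_t\le C\mu\sqrt t$ for
all large $t$.
\end{enumerate}
\end{thm}

Let $M_t=\max A_t$. For $m=1,2,4,\dots$, let $N_m(t)$ be the number of jumps
of $M$ up to time $t$ whose size lies in $[m,2m)$. Put
\[
U_m(s)=\mu\sum_{k=m}^{2m-1}u_s(M_s+k),\qquad
\Theta_m(t)=\int_0^tU_m(s)\,ds .
\]
Thus $U_m(s)$ is the conditional mean of the number of live particles in a
position to cause such a jump. The next lemma is the counting argument of
\cite[\S5.2]{AABK16}, with waiting times measured by the clock $\Theta_m$.

\begin{lemma}\label{L:few}
$\E N_m(t)\le Cm^{-(1+\alpha)/2}\big(\E\Theta_m(t)\cdot\E|A_t|\big)^{1/2}$.
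\end{lemma}

\begin{proof}
By \eqref{eq:glue}, the rate of $N_m$ at time $s$ is at most
\begin{equation}\label{eq:rate}
CU_m(s)\sum_{a\in A_s}(m+M_s-a)^{-1-\alpha}.
\end{equation}
Let $t_1<t_2<\cdots$ be the jump times of $N_m$, and let $t_0=0$. Fix $W>0$.
Call a time $s\in(t_j,t_{j+1}]$ \emph{early} if
$\Theta_m(s)-\Theta_m(t_j)\le W$. This condition is predictable. At most
$\Theta_m(t)/W$ of the jumps up to time $t$ are not early.

The expected number of early jumps is at most the expected integral of
\eqref{eq:rate} over the early times in $[0,t]$. Consider a site $a$ added
during $(t_i,t_{i+1}]$, taking $i=0$ for the origin. For
$s\in(t_j,t_{j+1})$ with $a\in A_s$, we have $j\ge i$ and
$M_s-a\ge m(j-i-1)_+$. The integral of $U_m$ over the early part of each
interval is at most $W$. So the total contribution of $a$ is at most
\[
CW\sum_{j\ge i}\big(m+m(j-i-1)_+\big)^{-1-\alpha}\le CWm^{-1-\alpha}.
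\]
Therefore $\E N_m(t)\le\E\Theta_m(t)/W+CWm^{-1-\alpha}\E|A_t|$. Optimizing
over $W$ proves the lemma.
\end{proof}

To bound $\Theta_m$ we use the fact that a particle cannot stay live near
the aggregate for long. By \eqref{eq:llt} and the strong Markov property,
for $m\ge1$ and $|x|\le2m$,
\begin{equation}\label{eq:point}
\P_x(X\text{ visits $0$ by time }m^2)
\ge\frac{\int_0^{m^2}p_s(x)\,ds}{\int_0^{m^2}p_s(0)\,ds}\ge c .
\end{equation}

\begin{lemma}\label{L:clock}
Let $\mu\le1$, $t\ge\mu^{-2}$ and $f=\E R_t+\sqrt t$. Then
$\E|A_t|\le C\mu f$ and $\E\Theta_m(t)\le\mu mt$. If $m\le\sqrt t$, then
also $\E\Theta_m(t)\le C\mu m^2f$.
\end{lemma}

\begin{proof}
Up to time $t$ the aggregate lies in $[-R_t,R_t]$. Hence
\[
Q_t\le2R_t+1+2\E_0\sup_{s\le t}|X_s|\le2R_t+C\sqrt t .
\]
Since $\mu f\ge1$, Lemma~\ref{L:mass} shows that $\E Z_t$ and $\E|A_t|$ are
at most $C\mu f$. The bound $\Theta_m(t)\le\mu mt$ follows from $u\le1$.

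By \eqref{eq:point}, each particle counted by $U_m(s)$ has probability at
least $c$ that its path visits the site $M_s$ within time $m^2$. If it does,
the particle is frozen by then. So Lemma~\ref{L:glue} gives
\[
c\,\E U_m(s)\le\E Z_{s+m^2}-\E Z_s .
\]
Integrate this over $[0,t-m^2]$, and use $U_m\le\mu m$ on the remaining
interval. We get $\E\Theta_m(t)\le Cm^2\E Z_t+\mu m^3\le C\mu m^2f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:line}]
Let $t\ge\mu^{-2}$ and recall that $f<\infty$ by Lemma~\ref{L:glue}. The two
lemmas give
\[
\E N_m(t)\le C\mu f\,m^{(1-\alpha)/2}\quad(m\le\sqrt t),\qquad
\E N_m(t)\le C\mu\sqrt{ft}\;m^{-\alpha/2}\quad(\text{all }m).
\]
By symmetry $\E R_t\le2\E M_t\le4\sum_mm\,\E N_m(t)$, where $m$ runs over
the powers of $2$. Split this sum at a value $h\in[1,\sqrt t]$. Since
$\alpha>2$,
\begin{equation}\label{eq:main}
\E R_t\le C\mu f\sum_{m<h}m^{(3-\alpha)/2}+C\mu\sqrt{ft}\;h^{1-\alpha/2}.
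\end{equation}

For (i), take $h=c_0\mu^{-2/(3-\alpha)}$, with $c_0$ so small that the first
term in \eqref{eq:main} is at most $f/2$. This $h$ lies in $[1,\sqrt t]$
when $\mu$ is small and $t$ is large. The second term is at most
$C\sqrt{ft/h}$. Thus $f/2\le\sqrt t+C\sqrt{ft/h}$, so
$f\le C(\sqrt t+t/h)$, as required.

For (ii), take $h=\sqrt t$. The sum in \eqref{eq:main} is now bounded, and
the second term is at most $C\mu\sqrt f\,t^{1/4}\le C\mu f$. So
$\E R_t\le C\mu(\E R_t+\sqrt t)$, which gives the upper bound for small
$\mu$. For the lower bound, \eqref{eq:point} gives $Q_t\ge c\sqrt t$. By
Lemma~\ref{L:mass}, $2\E R_t+1\ge\E|A_t|\ge c\mu\sqrt t$.
\end{proof}

Part (ii) does not locate the end of the slow phase. A slowly growing
aggregate receives its particles one at a time, which suggests the following
extension of the results of \cite{KS08,Sly}.

\begin{conj*}
Let $d=1$ and $\alpha>3$, and let $D_n$ be the diameter of the $n$-particle
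DLA of \cite{AABK16}. Then $\mu_c=\lim n/D_n$ is the critical density of
MDLA: the radius is of order $\sqrt t$ for $\mu<\mu_c$, and of order $t$ for
$\mu>\mu_c$.
\end{conj*}

\end{document}
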